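# One path is enough: a short proof of the Hume–Mackay theorem on Poincaré profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hume and Mackay proved that the critical exponent of the Poincaré profiles of the hyperbolic cone over $Z\times[0,1]$ equals the conformal dimension of $Z\times[0,1]$. We give a short elementary proof. It rests on one observation: a function on a suitable finite subgraph of the cone is controlled by its energy and its values on a single path. As a by-product, the equality extends to every compact Ahlfors regular space of conformal dimension at least one.

## 1. Introduction

Let $1\le p<\infty$. For a function $f$ on the vertices of a finite graph $Y$, put $\|\nabla f\|_p^p=\sum_{xy\in E(Y)}|f(x)-f(y)|^p$. The Poincaré constant of $Y$, and the Poincaré profile and critical exponent of a bounded degree graph $X$, are

$$h^p(Y)=\inf\Big\{\frac{\|\nabla f\|_p}{\|f\|_p}: \sum f=0,\ f\ne0\Big\},$$

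$$\Lambda^p_X(r)=\sup_{Y\subset X,\ 2\le |Y|\le r}|Y|\,h^p(Y),\qquad p_\Lambda(X)=\inf\{p\ge1:\Lambda_X^p(r)=O(r^{1-1/p})\}.$$

A metric space is *Ahlfors $D$-regular* if it carries a measure for which balls of radius $s$, up to the diameter, have measure $\asymp s^D$. The conformal dimension $\operatorname{Confdim}M$ is the infimum of $D$ over Ahlfors $D$-regular spaces quasisymmetric to $M$. The hyperbolic cone $\operatorname{Con}M$ is recalled in Section 2. Implied constants depend only on the space and the exponents.

**Theorem A** (Hume–Mackay [HM, Theorems 1.8 and 5.1]). *Let $Z$ be compact and Ahlfors $Q$-regular, with $Q>0$. Put $D=1+Q$ and $X=\operatorname{Con}(Z\times[0,1])$. For $1\le p<D$ and $r\geq 2$,*

$$\Lambda^p_X(r)\gtrsim r^{\alpha},\qquad \alpha=\frac{pQ}{pQ+D}=1-\frac1p+\frac{D-p}{p(pQ+D)}. \tag{1}$$

*Moreover, $p_\Lambda(X)=\operatorname{Confdim}(Z\times[0,1])=1+Q$.*

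For general $Z$, the argument of [HM] gives every exponent below $\alpha$. We obtain $\alpha$ itself. Their result on diagonalisable Heintze groups is a direct corollary of Theorem A [HM, §5.2].

**Previous work.** Hume, Mackay and Tessera introduced the profiles [HMT1] and proved the upper bound on $p_\Lambda$ [HMT2, Theorem 5.16]. The value of $\operatorname{Confdim}(Z\times[0,1])$ goes back to Pansu [Pa]. The only proof of Theorem A that I know is the one in [HM]. It quotes these two results and obtains the lower bound in three stages.

1. Embed a regular Cantor set in $Z$, using a theorem of Mattila and Saaranen.
2. Identify the product of that set and an interval with the boundary of a round tree, using a CAT(−1) model.
3. In a subgraph of the round tree, colour all pairs of vertices, route a path between each pair, and bound the congestion of every edge.

**What is new.** We work directly in the cone and need none of these stages. Given a function, we choose one path by the pigeonhole principle and apply a telescoping estimate twice. We also reprove the upper bound, and Pansu's formula comes out as a consequence. The whole proof is in Sections 2–4. It quotes only the two invariance properties at the end of Section 2.

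The key estimate does not use the product structure. Combined with Carrasco Piaggio's characterisation of conformal dimension, it gives the following result, which to my knowledge is new.

**Theorem B.** *Every compact Ahlfors regular space $M$ of positive dimension satisfies*
$$p_\Lambda(\operatorname{Con}M)=\max\{1,\operatorname{Confdim}M\}.$$

This answers [HMT2, Question 8.6], restated as [HM, Question 1.4]. Apart from the cases above, equality was known for boundaries of hyperbolic groups that attain their conformal dimension [HM, Theorem 1.7].

Section 5 proves Theorem B. Section 6 recovers the other two lower bounds of [HM] by the same method. Neither section is needed for Theorem A. We do not treat the results of [HM] on logarithmic separation.

## 2. The cone

Let $(M,d)$ be compact and Ahlfors $D$-regular, with $D>0$, rescaled to have diameter at most $1$. Choose maximal $4^{-n}$-separated sets $M_0\subset M_1\subset\cdots$. Comparing measures shows that a ball of radius $s\in[4^{-n},1]$ contains $\asymp(4^ns)^D$ points of $M_n$.

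The graph $\operatorname{Con}M$ has a copy of $M_n$ as its *level $n$*, and two kinds of edges.

- Two vertices of level $n$ are adjacent if the open balls of radius $2\cdot4^{-n}$ about them meet.
- Each vertex of level $n+1$ is joined to its *parent*, a chosen nearest point of $M_n$.

This is a standard bounded degree model of the hyperbolic cone [BS, BP]; see [Mu, §2.3] for this version. Distances between vertices always mean distances in $M$. We count a vertex among its own descendants. For a vertex $x$ of level $n$:

**(C1)** Its neighbours in level $n$ are at distance less than $4\cdot4^{-n}$. Its descendants are at distance less than $\sum_{i\ge n}4^{-i}=\frac43 4^{-n}$.

**(C2)** It has $\asymp4^{Dj}$ descendants in level $n+j$.

The upper bound in (C2) follows from (C1). For the lower bound, let $j\ge1$ and $y\in M_{n+j}\cap B(x,4^{-n}/6)$. The ancestor of $y$ in level $n+1$ is at distance less than $(\frac16+\frac13)4^{-n}=\frac12 4^{-n}$ from $x$, so its parent is $x$.

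We use two standard invariance properties.

- Quasisymmetric compact Ahlfors regular spaces have quasi-isometric cones [BS, BP].
- The exponent $p_\Lambda$ is monotone under regular maps between bounded degree graphs, that is, Lipschitz maps with fibres of bounded size. In particular, it is a quasi-isometry invariant [HMT1].

## 3. One path controls a box

We start with the usual telescoping estimate on trees.

**Lemma 1.** *Let $Y$ be a finite graph with a spanning rooted forest, and let $\pi(y)$ be the root above $y$. Let $0<\theta<1$, and let $\nu$ be a measure on $Y$ giving mass at most $K\theta^j$ to the descendants of each vertex of depth $j$. Then every $g:Y\to\mathbb R$ satisfies*
$$\|g-g\circ\pi\|_{L^p(\nu)}\le C(K,\theta,p)\,\|\nabla g\|_p .$$

*Proof.* Let $\pi_j(y)$ be the ancestor of $y$ at depth $j$, or $y$ itself if its depth is less than $j$. Grouping vertices by their ancestor at depth $j$ gives
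$$\|g\circ\pi_j-g\circ\pi_{j-1}\|_{L^p(\nu)}^p\le K\theta^j\|\nabla g\|_p^p .$$
Take $p$-th roots and sum over $j\ge1$. ∎

Let $A$ be a nonempty set of vertices of level $m$. The *box* with top $A$ and depth $k$ is the subgraph $Y$ induced on the descendants of $A$ in levels $m,\dots,m+k$. The parent edges form a spanning forest of $Y$ rooted at $A$. By (C2), $|Y|\asymp4^{Dk}|A|$.

A path in the bottom level of $Y$ *spans* $Y$ if it has diameter at least $4^{-m}$ and meets $B(a,\frac32 4^{-m})$ for every $a\in A$. By (C1), the second condition holds if the path contains a descendant of every $a\in A$. Write $\operatorname{osc}_\gamma f=\max_\gamma f-\min_\gamma f$.

**Proposition 2.** *Let $Y$ be a box with top $A$, and let $\eta\geq0$. Suppose that for every $f:Y\to\mathbb R$ there is a spanning path $\gamma$, which may depend on $f$, with $\operatorname{osc}_\gamma f\le\eta\|\nabla f\|_p$. Then*
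$$|Y|\,h^p(Y)\gtrsim\frac{|Y|^{1-1/p}}{\eta+|A|^{-1/p}} .$$

*Proof.* Let $f$ have mean zero, and let $\gamma$ be its path. Subtract a constant from $f$ to get a function $g$ that vanishes somewhere on $\gamma$. Then $\max_\gamma|g|\le\eta\|\nabla f\|_p$. Also $\|f\|_p\le2\|g\|_p$, because $f$ is $g$ minus its mean.

*Step 1: the top controls the box.* Give every vertex mass $|A|/|Y|$. By (C2), the descendants of a vertex of depth $j\ge0$ have mass $\lesssim4^{-Dj}$. Write $g=(g-g\circ\pi)+g\circ\pi$ and apply Lemma 1 to get

$$(|A|/|Y|)^{1/p}\,\|g\|_p\lesssim\|\nabla g\|_p+\|g|_A\|_p. \tag{2}$$

*Step 2: the path controls the top.* For each $a\in A$ fix $y_a\in\gamma\cap B(a,\frac32 4^{-m})$. The path reaches distance at least $\frac12 4^{-m}$ from $y_a$, in steps shorter than $4^{1-k-m}$. So we can choose vertices $y=y(a,t)\in\gamma$, as a step function of $t\in[0,\frac12]$, with
$$t-4^{1-k}\le 4^m d(y_a,y)\le t .$$
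Both $a$ and $\pi(y)$ are at distance less than $2\cdot4^{-m}$ from $y$. Hence they are equal or adjacent.

Give $A\times[0,\frac12]$ the product of counting and Lebesgue measure, and let $\nu$ be its image under $y$. Suppose $y(a,t)$ descends from a given vertex $u$ of depth $j$. Then $a$ is $\pi(u)$ or one of its boundedly many neighbours, and $|t-4^md(y_a,u)|\le6\cdot4^{-j}$ by (C1). So Lemma 1 applies to $\nu$ with $\theta=\frac14$.

Now take $L^p$ norms over $A\times[0,\frac12]$ in
$$|g(a)|\le|g(a)-g(\pi y)|+|g(\pi y)-g(y)|+\max_\gamma|g| .$$
The first term on the right is zero or a difference along an edge at $a$, so its norm is $\lesssim\|\nabla g\|_p$. Lemma 1 gives the same bound for the second. Thus

$$\|g|_A\|_p\lesssim\|\nabla g\|_p+|A|^{1/p}\max_\gamma|g|. \tag{3}$$

Together, (2) and (3) give $\|f\|_p\lesssim|Y|^{1/p}(|A|^{-1/p}+\eta)\|\nabla f\|_p$. ∎

## 4. Proof of Theorem A

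### The lower bound

Rescale $Z$ to diameter $1$ and give $M=Z\times[0,1]$ the maximum metric, which is Ahlfors $D$-regular. Use the nets $M_n=Z_n\times I_n$, where $I_n=4^{-n}\mathbb Z\cap[0,1]$, and choose parents coordinatewise.

Given $k\ge1$, put $m=\lceil(D/p-1)k\rceil$. Let $Y$ be the box of depth $k$ with top $A=\{z\}\times I_m$, for any $z\in Z_m$. Its bottom level is a disjoint union of spanning paths $\{z'\}\times I_{m+k}$, one for each descendant $z'\in Z_{m+k}$ of $z$. There are $N\asymp4^{Qk}$ of these paths, each with $L=4^{m+k}\asymp4^{Dk/p}$ edges. Hence
$$|Y|\asymp NL,\qquad |Y|/|A|\asymp L^p .$$

For any $f$, one of the $N$ paths carries at most $1/N$ of the energy $\|\nabla f\|_p^p$. By Hölder's inequality on that path, Proposition 2 applies with $\eta=L^{1-1/p}N^{-1/p}$. Both $\eta$ and $|A|^{-1/p}$ are $\asymp L|Y|^{-1/p}$. Therefore
$$|Y|\,h^p(Y)\gtrsim |Y|/L\asymp4^{Qk},\qquad\text{while}\qquad |Y|\asymp4^{(Q+D/p)k}.$$
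This holds for every $k$, which proves (1). Since $\alpha>1-1/p$ for all $1\le p<D$, we get $p_\Lambda(X)\ge D$.

### The upper bound

The next statement is due to Hume, Mackay and Tessera [HMT2]. We include a proof, which like theirs uses a Lipschitz test function.

**Proposition 3.** *For $M$ as in Section 2, $p_\Lambda(\operatorname{Con}M)\le\max\{1,\operatorname{Confdim}M\}$.*

*Proof.* By invariance, it suffices to show that $\Lambda^p(r)\lesssim r^{1-1/p}$ whenever $M$ is $D$-regular and $p>\max\{1,D\}$.

In this proof only, place each vertex $x$ of level $n$ at the point $(x,4^{-n})$ of $M\times[0,1]$, with the maximum metric $\hat d$, and use closed balls. This space is doubling. So there is a constant $K$ such that any subset of a ball of radius $2s$ is covered by $K$ balls of radius $s/2$ centred in that subset.

Let $Y$ be a subgraph with $r>2K$ vertices. Let $B(v,s)$, with $v\in Y$, have least radius among such balls containing at least $r/(2K)$ vertices of $Y$. By minimality, $B(v,2s)$ contains at most $r/2$ vertices of $Y$. The function
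$$f=\min\{1,\max\{0,\hat d(v,\cdot)/s-1\}\}$$
is $0$ on at least $r/(2K)$ vertices and $1$ on at least $r/2$. So $\|f-c\|_p\gtrsim r^{1/p}$ for every constant $c$.

Since $B(v,s)$ contains a second vertex, the second coordinate of $v$ is at most $\frac43s$. Hence $B(v,2s)$ meets level $n$ only if $4^{-n}\le4s$, and then in $\lesssim(4^ns)^D$ vertices. Along an edge at such a vertex, $f$ changes by $\lesssim4^{-n}/s$. Along edges with no endpoint in $B(v,2s)$, it is constant. Thus
$$\|\nabla f\|_p^p\lesssim\sum_{n:\,4^{-n}\le4s}(4^ns)^{D-p}\lesssim1,$$
and $h^p(Y)\lesssim r^{-1/p}$. ∎

For $M=Z\times[0,1]$ we now have
$$1<D\le p_\Lambda(X)\le\max\{1,\operatorname{Confdim}M\}\le D .$$
This completes the proof of Theorem A. ∎

## 5. All Ahlfors regular spaces

A function $\rho\ge0$ on vertices is *admissible* for a family $\mathcal P$ of paths if $\sum_{y\in\gamma}\rho(y)\ge1$ for every $\gamma\in\mathcal P$. The modulus $\operatorname{Mod}_q\mathcal P$ is the infimum of $\sum\rho^q$ over admissible $\rho$. It is subadditive in $\mathcal P$, as one sees by taking maxima of admissible functions.

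For $x\in M_n$, let $\mathcal P_k(x,n)$ be the family of paths in level $n+k$ from $B(x,4^{-n})$ to the complement of $B(x,2\cdot4^{-n})$. Put
$$\mathsf m_q(k)=\sup_{n\ge0,\ x\in M_n}\operatorname{Mod}_q\mathcal P_k(x,n).$$
We use the following theorem of Carrasco Piaggio [Ca, Theorem 1.3], obtained independently by Keith and Kleiner. We state it in the form given in [Mu, §1], with parameters $a=4$ and $\lambda=L=2$:

$$\operatorname{Confdim}M=\inf\{q>0:\liminf_{k\to\infty}\mathsf m_q(k)=0\}. \tag{4}$$

For $k\ge1$, a path of $\mathcal P_k(x,n)$ stopped on first leaving $B(x,2\cdot4^{-n})$ stays in $B(x,3\cdot4^{-n})$. It suffices to test admissibility on these stopped paths. In particular, admissible functions may be taken to vanish outside $B(x,3\cdot4^{-n})$.

*Proof of Theorem B.* Suppose $p\ge1$ and $\Lambda^p(r)\lesssim r^{1-1/p}$. By Proposition 3 and (4), it suffices to show that $\mathsf m_q(k)\to0$ for every $q>p$.

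*Step 1: $\mathsf m_p$ is bounded.* By our assumption, there is $c>0$ such that the hypothesis of Proposition 2 forces $\eta+|A|^{-1/p}>2c$.

Consider a box that has a spanning path and satisfies $|A|\ge c^{-p}$. The hypothesis fails for $\eta=c$. So some $f$ with $\|\nabla f\|_p=1/c$ has oscillation greater than $1$ on every spanning path. Let $\rho(y)$ be the largest change of $f$ along an edge of the box at $y$. Then $\rho$ is admissible for the spanning paths, so they have $p$-modulus at most $2c^{-p}$.

Let $k\ge s\ge1$. Take a stopped path in $\mathcal P_k(x,n)$, and let $A$ be the set of its ancestors in level $n+s$. The path spans the box with top $A$ and depth $k-s$. Its diameter exceeds $4^{-n}$, so (C1) gives $|A|\gtrsim4^s$. Fix $s$ so large that this forces $|A|\ge c^{-p}$.

Since $A\subset M_{n+s}\cap B(x,5\cdot4^{-n})$, the number of possible sets $A$ is bounded independently of $x$, $n$ and $k$. Subadditivity therefore bounds $\mathsf m_p(k)$ for all $k\ge s$. For $k<s$, use the indicator function of $B(x,4^{-n})$. Fix $E>\sup_k\mathsf m_p(k)$.

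*Step 2: for $k\ge3$, the paths of $\mathcal P_k(x,n)$ through a given vertex $y$ have $q$-modulus $O(k^{1-q})$.* For $n+2\le i<n+k$, consider the boundedly many $x'\in M_i$ with $4\le4^id(x',y)\le7$. For each, take an admissible function for $\mathcal P_{n+k-i}(x',i)$ that has $\sum\rho^p\le E$ and vanishes outside $B(x',3\cdot4^{-i})$. Let $\rho_i$ be the sum of these functions.

Then $\|\rho_i\|_q\le\|\rho_i\|_p\lesssim1$. Also, $\rho_i$ is supported where $1<4^id(\cdot,y)<10$, so at most two of the $\rho_i$ are nonzero at any vertex.

A path of our family reaches distance at least $\frac12 4^{-n}$ from $y$, in steps shorter than $4^{-i}$. So it has a vertex $y'$ with $5\le4^id(y',y)\le6$. Its subpath from $y'$ to $y$ lies in $\mathcal P_{n+k-i}(x',i)$, where $x'\in M_i$ is nearest to $y'$. Hence each $\rho_i$ is admissible. The average of these $k-2$ functions is admissible too, and the sum of its $q$-th powers is $O(k^{1-q})$.

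*Step 3: conclusion.* Take $\rho$ admissible for $\mathcal P_k(x,n)$ with $\sum\rho^p\le E$, and let $\varepsilon>0$. At most $E\varepsilon^{-p}$ vertices have $\rho>\varepsilon$. For the paths avoiding them, $\rho\mathbf 1_{\{\rho\le\varepsilon\}}$ is admissible. Step 2 handles the other paths, so
$$\mathsf m_q(k)\le E\varepsilon^{q-p}+E\varepsilon^{-p}\,O(k^{1-q}).$$
Let $k\to\infty$ and then $\varepsilon\to0$. ∎

**Corollary 4.** *Let $G$ and $H$ be hyperbolic groups that are not virtually free. Then $p_\Lambda(G)=\operatorname{Confdim}\partial G$. If there is a regular map $G\to H$, for example a coarse embedding, then $\operatorname{Confdim}\partial G\le\operatorname{Confdim}\partial H$.*

*Proof.* Each boundary is Ahlfors regular [Co]. It has topological dimension at least $1$, and hence conformal dimension at least $1$. Each group is quasi-isometric to the cone over its boundary [BS, BP]. Apply Theorem B and the monotonicity of $p_\Lambda$. ∎

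## 6. The other lower bounds of Hume and Mackay

### Round trees

A *round tree graph* with vertical branching $V\ge2$ and horizontal branching in $[2,H]$ is built from disjoint paths $R_w$, indexed by the finite words $w$ in $V$ letters. The path $R_\emptyset$ is a single vertex. For each letter $b$, the path $R_{wb}$ is divided into consecutive blocks of between $2$ and $H$ vertices, one block for each vertex of $R_w$, in order. Each vertex of a block is joined to the corresponding vertex of $R_w$, its parent.

**Theorem 5** ([HM, Proposition 4.2]). *Such a graph satisfies (1) for $1\le p<D$, with $Q=\log V/\log H$ and $D=1+Q$.*

*Proof.* Given $k$, let $A$ be a subpath of some $R_w$ with $\lceil H^{(D/p-1)k}\rceil$ vertices. Put $N=V^k$, $L=|A|H^k$ and $S=(HV)^k\asymp L^p$.

Let $Y$ be induced on all descendants of $A$ down to depth $k$, together with a complete binary tree of descendants of depth $\lceil\log_2S\rceil$ rooted at each $a\in A$. Then $|Y|\asymp|A|S=NL$. A vertex of depth $j$ has $\lesssim2^{-j}S$ descendants in $Y$, so Lemma 1 gives (2).

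For each word $w'$ of length $k$, the descendants of $A$ in $R_{ww'}$ form a path $\gamma$ with at most $L$ vertices. Put unit mass on each $a\in A$ and pass it down to $\gamma$, dividing it equally within the relevant block at each step. The mass below a vertex of depth $j$ is at most $2^{-j}$, so Lemma 1 gives (3).

These $N$ paths are disjoint. Choosing the one of least energy, as in Section 4, gives $|Y|h^p(Y)\gtrsim N=H^{Qk}$, with $|Y|\asymp H^{(Q+D/p)k}$. ∎

### Boundaries without local cut points

The next statement is the non-Fuchsian case of [HM, Theorem 1.11], in its boundary form. See [BGT] for an independent approach.

**Theorem 6.** *Let $G$ be a hyperbolic group whose boundary is nonempty, connected and without local cut points. Then $\Lambda^1_G(r)\gtrsim r^\beta$ for some $\beta>0$.*

*Proof.* As in [HM], we start from [Ma, Theorem 1.4 and the proof of Corollary 1.2]. This gives arcs $J_z\subset M=\partial G$, indexed by an Ahlfors regular Cantor set, with diameters bounded below. Both the Hausdorff distance and the minimal distance between $J_z$ and $J_{z'}$ are $\asymp d(z,z')$.

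Fix one arc $J$ and a large $m$. For some $k$ with $3\le k=O(m)$, there are $4^m$ of these arcs within Hausdorff distance $4^{-m}/40$ of $J$ and pairwise more than $2\cdot4^{-m-k}$ apart. For each, take the vertices of level $m+k$ at distance less than $4^{-m-k}$ from it. This gives $4^m$ disjoint connected subgraphs, each within Hausdorff distance $4^{-m}/20$ of $J$.

Let $Y$ be the box of depth $k$ with top $A=\{a\in M_m:d(a,J)<\frac75 4^{-m}\}$. Then $|A|\gtrsim4^m$ and $|Y|\le4^{O(m)}$. Since $\frac43+\frac1{20}<\frac75<\frac32-\frac1{20}$, each of our subgraphs lies in $Y$ and satisfies the spanning conditions.

The proof of Proposition 2 applies unchanged to connected subgraphs in place of paths. Taking $p=1$ and $\eta=4^{-m}$ gives $|Y|h^1(Y)\gtrsim4^m$. ∎

**Sources of ideas.** The proportions of the box in Section 4 are those of the subgraphs in [HM]. Choosing the path of least energy is the classical length–area argument, as in [Pa]. Inequality (3) is a discrete relative of the capacity estimates for continua in [HK]. Steps 2 and 3 of Section 5 adapt standard modulus arguments; compare [BK, §3].
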